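\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\diam}{\operatorname{diam}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Quasi-hyperbolicity is topological]
{Quasi-hyperbolicity of H\'enon maps is a topological property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quasi-hyperbolic complex H\'enon maps are the two-dimensional analogues of semi-hyperbolic polynomials. We prove that quasi-hyperbolicity is invariant under topological conjugacy near the Julia set $J^*$, for all values of the Jacobian. This answers a question of Bedford and Dujardin. The proof gives a purely topological characterization of quasi-expansion. We deduce that having a dominated splitting over $J^*$ is also a topological property, and that hyperbolicity of a substantially dissipative map is determined by the homeomorphism type of the pair $(J^-,J^*)$.
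\end{abstract}

\maketitle

\section{Introduction}

By a H\'enon map we mean a finite composition $f$ of automorphisms of $\C^2$ of the form
$$
(x,y)\mapsto (P(x)-ay,\,x),\qquad \deg P\ge 2,\quad a\neq 0.
$$
We write $d$ for its degree, $J^\pm$ for its forward and backward Julia sets, and $J^*$ for the closure of its saddle periodic points.

A polynomial in one variable is \emph{semi-hyperbolic} if the pullbacks of small disks centered on its Julia set have uniformly bounded degree. By the work of Ma\~n\'e \cite{M} and of Carleson, Jones and Yoccoz \cite{CJY}, this happens exactly when the Julia set contains no parabolic cycle and no recurrent critical point, and the pullbacks then shrink exponentially. Since a degree is a number of preimages, this kind of expansion is preserved by topological conjugacies.

The corresponding notion for H\'enon maps is due to Bedford and Smillie \cite{BS8}. A map $f$ is \emph{quasi-expanding} if the suitably normalized parametrizations of the unstable manifolds of its saddles form a normal family. It is \emph{quasi-contracting} if $f^{-1}$ is quasi-expanding, and \emph{quasi-hyperbolic} if it has both properties. Hyperbolic maps are quasi-hyperbolic. So are all real H\'enon maps of maximal entropy, including those with tangencies. For a quasi-expanding map the local unstable manifolds of some fixed radius are properly embedded and have uniformly bounded area. We call this the \emph{bounded area condition}.

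Here the area takes the place of the degree, and homeomorphisms do not respect area. Bedford and Dujardin \cite{BD} proved that uniform hyperbolicity passes from $f_0$ to a topologically conjugate map $f_1$ if $f_1$ is dissipative or the conjugacy is H\"older. They pointed out that conjugacies preserve properness, and left open whether quasi-hyperbolicity is a topological property \cite[\S1.5]{BD}. It is known to persist in weakly stable holomorphic families, by Berger and Dujardin \cite{BeD}.

Let us say that $f_0$ and $f_1$ are \emph{conjugate near $J^*$} if there is a homeomorphism $\varphi:N_0\to N_1$ between open neighborhoods of $J^*(f_0)$ and $J^*(f_1)$ such that, for $z,z'\in N_0$, we have $f_0(z)=z'$ if and only if $f_1(\varphi(z))=\varphi(z')$. Our main result answers the question, with no assumption on the Jacobians or on the regularity of $\varphi$.

\begin{thm}\label{thm:main}
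Let $f_0$ and $f_1$ be H\'enon maps that are conjugate near $J^*$. Then:

\smallskip\noindent $\bullet$ if $f_0$ is quasi-expanding, quasi-contracting or quasi-hyperbolic, so is $f_1$;

\smallskip\noindent $\bullet$ if the unstable (or stable) manifolds of $f_0$ satisfy the bounded area condition, so do those of $f_1$;

\smallskip\noindent $\bullet$ if $f_0$ has a dominated splitting over $J^*$, so does $f_1$.
\end{thm}

The question is phrased in \cite{BD} in terms of the bounded area condition, whereas \cite[Theorem 3.4]{BS8} derives quasi-expansion from that condition under an additional hypothesis. The first two items cover both readings.

Theorem \ref{thm:main} comes from a topological criterion. We call $f$ \emph{tame} if its local unstable manifolds are proper and, for each $\varepsilon>0$, can be covered by a bounded number of connected pieces of diameter less than $\varepsilon$. We call $f$ \emph{shrinking} if their diameters tend uniformly to zero under backward iteration; no rate is required. See Definition \ref{def:tame} for the precise conditions.

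\begin{thm}\label{thm:criterion}
A H\'enon map is quasi-expanding if and only if it is tame and shrinking. If $|\Jac f|\neq 1$, then $f$ is quasi-expanding if and only if it is tame.
\end{thm}

The second statement makes it possible to recognize hyperbolicity from the topology of the Julia sets, without any conjugacy. Recall that $f$ is \emph{substantially dissipative} if $|\Jac f|<1/d^2$.

\begin{thm}\label{thm:lamination}
Let $|\Jac f|<1$. Suppose that every point of $J^*$ has an open neighborhood in $J^-$ homeomorphic to $\D\times T$, with $T$ totally disconnected. Then $f$ is hyperbolic. If $f$ is substantially dissipative, the converse holds as well.
\end{thm}

The earlier criteria of this type \cite{BS8,BGS,BD} start from laminations by Riemann surfaces.

Part of our argument resembles the strategy that Lyubich and Peters \cite{LP} adapted from Ma\~n\'e's theorem in their study of H\'enon maps with dominated splitting. A bound on the degree of holomorphic disks yields a bound on hyperbolic diameters, and this yields expansion with no prior estimate on derivatives. In \cite{LP} the degree counts intersections with a vertical lamination supplied by the splitting. We have no such lamination, and the degree of a projection means nothing to a conjugacy. The new step, Lemma \ref{lem:sector}, is that the degree is controlled by the number of small connected pieces needed to cover the disk, and a conjugacy does control this number.

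\medskip
The paper is organized as follows. Section (2) recalls the one-dimensional mechanism, and section (3) contains background and definitions. The degree and diameter bounds are obtained in section (4), and are used in section (5) to prove Theorem \ref{thm:criterion}. Section (6) treats conjugacies. Dominated splittings and Theorem \ref{thm:lamination} are the subject of section (7).

\medskip
Two ingredients have classical origins. The covering condition in the definition of tameness is a uniform version of Sierpi\'nski's property S, and Lemma \ref{lem:sector} is a variant of Koebe's lemma on arcs approaching the unit circle (see \cite[Chapter 9]{P}).

\section{The one-dimensional model}

We write $\D_t=\{|\zeta|<t\}$ and $\D=\D_1$. Degrees are converted into diameters by the following standard fact; see \cite[Lemma 2.2]{LP} or \cite{STL}.

\begin{lemma}\label{lem:basic}
Let $V\subset\C$ be a bounded simply connected domain, let $h:V\to\D$ be a proper holomorphic map of degree at most $D$, and let $0<t<1$. Then each component of $h^{-1}(\D_t)$ has hyperbolic diameter in $V$ at most $C(t,D)$, where $C(t,D)\to0$ as $t\to0$.
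\end{lemma}

For a semi-hyperbolic polynomial $P$ one applies the lemma to $P^n:V\to D(z,r)$, where $V$ is a pullback of the disk $D(z,r)$. The pullbacks of $D(z,tr)$ are then hyperbolically small in $V$. By the Schwarz Lemma every bounded holomorphic function on $V$ is almost constant on them, in particular every intermediate iterate of $P$.

For H\'enon maps the map $P^n:V\to D(z,r)$ is replaced by the inclusion of a local unstable manifold in a ball $B(p,r)\subset\C^2$. Properness alone does not suffice. The curves $\zeta\mapsto(\zeta^n,\zeta/n)$ meet the unit ball in properly embedded disks, but for fixed $t$ the hyperbolic diameter of the part inside $B(0,t)$ tends to infinity with $n$. Note that covering these disks takes an unbounded number of connected pieces of diameter $1/4$. We will see that this is the only obstruction.

\section{H\'enon maps: Background and definitions}

\subsection{Quasi-expansion}

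We refer to \cite{BS1,BS8} for the following facts. Let $K^\pm$ be the set of points with bounded forward, respectively backward, orbit. Then $J^\pm=\partial K^\pm$ and $J^*\subset J:=J^+\cap J^-$. The Green function $G^+=\lim d^{-n}\log^+\|f^n\|$ is continuous and plurisubharmonic, vanishes exactly on $K^+$, and satisfies $G^+\circ f=d\,G^+$. Moreover
\begin{equation}\label{eq:green}
\log^+\|z\|\le G^+(z)+O(1)\qquad\text{for } z\in K^-.
\end{equation}
In particular the set
$$
Z:=K^-\cap\{G^+\le 1\}
$$
is compact, and $f^{-1}(Z)\subset Z$. The inverse of a H\'enon map is affinely conjugate to a H\'enon map, so all that we prove about unstable manifolds applies to stable ones.

The unstable manifold $W^u(p)\subset J^-$ of a saddle $p$ is the image of an injective holomorphic immersion $\psi_p:\C\to\C^2$ with $\psi_p(0)=p$. The function
$$
m_p(t)=\max_{|\zeta|\le t}G^+(\psi_p(\zeta))
$$
is convex in $\log t$, and we normalize $\psi_p$ by $m_p(1)=1$. There are numbers $\lambda_p$ with $|\lambda_p|>1$ such that
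\begin{equation}\label{eq:lambda}
f(\psi_p(\zeta))=\psi_{fp}(\lambda_p\zeta),\qquad m_{fp}(|\lambda_p|t)=d\,m_p(t).
\end{equation}
The map $f$ is \emph{quasi-expanding} if the family $\{\psi_p\}$ is locally uniformly bounded on $\C$. In that case we denote its closure by $\Psi$. This is a compact family, and by the normalization it contains no constant map.

We use three results from the literature.

\begin{thm}[{\cite[Theorem 1.2 and Lemma 2.6]{BS8}}]\label{thm:BS}
The map $f$ is quasi-expanding if and only if $\kappa:=\inf_p|\lambda_p|>1$. In that case all $\psi\in\Psi$ with the same value $\psi(0)$ parametrize the same germ of curve at that point.
\end{thm}

\begin{lemma}[{\cite[Proposition 12]{LP14}, see also \cite[\S1]{BGS}}]\label{lem:smooth}
Let $\psi:\D\to\C^2$ be a non-constant locally uniform limit of injective holomorphic immersions. Then the germ of curve parametrized by $\psi$ at $0$ is non-singular. That is, near $0$ we have $\psi=\gamma\circ h$, where $\gamma$ is a holomorphic embedding of a disk and $h$ is a holomorphic function with $h(0)=0$.
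\end{lemma}

\begin{thm}[\cite{D}]\label{thm:Duj}
If $J^*$ is a hyperbolic set, then $J=J^*$, so $f$ is hyperbolic.
\end{thm}

\subsection{Topological conditions}

\emph{Throughout the paper $W^u(p)$ carries the topology induced from $\C$ by $\psi_p$. Distances and diameters of subsets of $\C^2$ are Euclidean.} Let $W_r(p)$ be the component of $W^u(p)\cap B(p,r)$ containing $p$. By Liouville's Theorem $W_r(p)\neq W^u(p)$, so $\diam W_r(p)\ge r$.

\begin{defn}\label{def:tame}
The map $f$ is \emph{tame} if there is $r>0$ such that:
\begin{enumerate}
\item[(T1)] for every saddle $p$, the set $W_r(p)$ is relatively compact in $W^u(p)$;
\item[(T2)] for every $\varepsilon>0$ there is $N$ such that each $W_r(p)$ is covered by at most $N$ path-connected subsets of $W^u(p)$ of diameter less than $\varepsilon$.
\end{enumerate}
It is \emph{shrinking} if for some $r>0$ we have $\sup_p\diam f^{-n}W_r(p)\to0$ as $n\to\infty$.

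It is \emph{unfolded} if there is $r>0$ with the following property: for every $\varepsilon>0$ there is $\delta>0$ such that, for every saddle $p$, any two points of $W_r(p)$ at distance less than $\delta$ are joined by a path in $W^u(p)$ of diameter less than $\varepsilon$.
\end{defn}

The \emph{bounded area condition} says that for some $r>0$ the $W_r(p)$ are properly embedded in $B(p,r)$ and have uniformly bounded area. All of these conditions persist when $r$ is decreased.

\begin{lemma}\label{lem:easy}
{\rm (i)} A quasi-expanding map is tame and shrinking.

\noindent{\rm (ii)} A map satisfying the bounded area condition is tame.
\end{lemma}

\begin{proof}
(i) For each $\psi\in\Psi$ there is a circle $\{|\zeta|=t\}$, $t<1$, on which $\psi$ omits the value $\psi(0)$. By compactness of $\Psi$ there is $r>0$ with $W_r(p)\subset\psi_p(\D)$ for all $p$. The $\psi_p$ are uniformly Lipschitz on $\D$, which gives (T1) and (T2). By (\ref{eq:lambda}) we have $f^{-n}W_r(p)\subset\psi_{f^{-n}p}(\D_{\kappa^{-n}})$, so $f$ is shrinking.

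(ii) Suppose that the $W_{2r}(p)$ are properly embedded, with area at most $A$. Then (T1) holds for the radius $r$. For $y\in W_r(p)$ let $C(y,\varepsilon)$ be the component of $W_{2r}(p)\cap B(y,\varepsilon)$ containing $y$. If $\varepsilon<r$, its area is at least $\pi\varepsilon^2$ by Lelong's inequality. A maximal family of pairwise disjoint sets $C(y_i,\varepsilon)$ therefore has at most $A/(\pi\varepsilon^2)$ members. By maximality the sets $C(y_i,3\varepsilon)$ cover $W_r(p)$.
\end{proof}

\section{Degree and diameter bounds}

The first two statements of this section involve no dynamics.

\begin{lemma}\label{lem:sector}
Let $g:\D\to B(0,1)\subset\C^2$ be a proper holomorphic map with $g(0)=0$. Suppose that the set $\{\|g\|=1/2\}$ is covered by $N$ path-connected sets $E_i\subset\D$ with $\diam g(E_i)\le1/4$. Then
$$
\max_{|\zeta|\le s}\|g(\zeta)\|\ge\frac18,\qquad\text{where } s=(9/10)^{1/N}.
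$$
\end{lemma}

\begin{proof}
Discard the sets that do not meet $\{\|g\|=1/2\}$. On the remaining ones $\|g\|\ge1/4$, so they avoid the origin. Since $g$ is proper, every radius of $\D$ meets some $E_i$. Thus the radial projections of the $E_i$ are connected sets covering the unit circle, and one of them, say that of $E=E_1$, has length at least $2\pi/N$.

It follows that $E$ contains a path along which a continuous branch of the argument varies by at least $\pi/N$. After rotating $\D$ and passing to a subpath, we obtain a path $\Gamma\subset E$ that lies in the closure of the sector
$$
Q=\{\zeta\in\D\setminus\{0\}:\ 0<\arg\zeta<\pi/N\}
$$
and joins its two sides. If $\Gamma$ meets $\overline{\D}_s$ we are done. Otherwise let $Q'$ be the component of $Q\setminus\Gamma$ containing $Q\cap\overline{\D}_s$. Since $\Gamma$ separates the vertex of $Q$ from its outer arc, $Q'$ is relatively compact in $\D$. Its boundary is contained in the union of $\Gamma$ and the two sides.

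Choose $a\in g(E)$ with $\|a\|=1/2$, and put $v=\operatorname{Re}\langle g,2a\rangle$. This is a harmonic function with $|v|\le\|g\|<1$ on $\D$, and $v\ge1/4$ on $\Gamma$. The harmonic function $\operatorname{Im}\zeta^N$ is at most $1$ and vanishes on the sides of $Q$. Hence
$$
v+1\ \ge\ \tfrac54\operatorname{Im}\zeta^N
$$
on $\partial Q'$, and therefore on $Q'$. At the point $\zeta=se^{i\pi/2N}$ this gives $v\ge\frac54\cdot\frac9{10}-1=\frac18$.
\end{proof}

\begin{prop}\label{prop:main}
For every $N$ there are $\rho>0$ and $D\in\mathbb N$ such that every map $g$ as in Lemma \ref{lem:sector} satisfies:

\smallskip\noindent
{\bf deg:} for one of the two coordinates $h$ of $g$, the component $V$ of $\{|h|<\rho\}$ containing $0$ is mapped properly onto $\D_\rho$, with degree at most $D$;

\smallskip\noindent
{\bf diam:} for $0<t<1$, the component of $\{\|g\|<t\rho\}$ containing $0$ has hyperbolic diameter in $\D$ at most $C(t,D)$.
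\end{prop}

\begin{proof}
By Lemma \ref{lem:sector}, $g$ belongs to the compact family $\mathcal G$ of holomorphic maps $\D\to\overline{B(0,1)}$ that vanish at $0$ and have norm at least $1/8$ somewhere on $\overline{\D}_s$. Each member of $\mathcal G$ has a coordinate that is not identically zero, and so has no zeros on some circle centered at $0$. For all nearby maps the same coordinate is bounded away from zero on that circle, with the same winding number. We cover $\mathcal G$ by finitely many such neighborhoods, and obtain {\bf deg} from the argument principle.

The domain $V$ is simply connected by the maximum principle. The component considered in {\bf diam} lies in a component of $\{|h|<t\rho\}\cap V$. We apply Lemma \ref{lem:basic} to $h/\rho$, and use that the inclusion $V\subset\D$ does not increase hyperbolic distances.
\end{proof}

Now let $f$ be tame. Fix $r$ as in Definition \ref{def:tame}, so small that $G^+<1$ on the $r$-neighborhood of $J^*$. In particular $W_r(p)\subset Z$. By (T1) and the maximum principle, $\psi_p^{-1}(W_r(p))$ is a bounded simply connected domain, which $\psi_p$ maps properly to $B(p,r)$. Let
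$$
g_p:\D\to W_r(p),\qquad g_p(0)=p,
$$
be a uniformization, and put $M=\diam Z\ge r$. By the Schwarz Lemma, for every $n\in\Z$,
\begin{equation}\label{eq:schwarz}
f^nW_r(p)\subset Z\quad\Longrightarrow\quad\|f^ng_p(\zeta)-f^np\|\le M|\zeta|\ \text{ for all }\zeta\in\D.
\end{equation}

\begin{corollary}\label{cor:diam}
Let $f$ be tame. For every $0<\eta<1$ there is $r(\eta)>0$ such that for all saddles $p$,
$$
W_{r(\eta)}(p)\subset g_p(\D_\eta).
$$
Consequently $f$ satisfies the bounded area condition, and
$$
\diam f^{-n}W_{r(\eta)}(p)\le2M\eta\qquad\text{for all } n\ge0.
$$
\end{corollary}

\begin{proof}
Use (T2) with $\varepsilon=r/4$. Those pieces that meet $W_r(p)\cap\partial B(p,r/2)$ are connected and lie in $B(p,r)$, so they are contained in $W_r(p)$. Hence Proposition \ref{prop:main} applies to $(g_p-p)/r$, with $N$ independent of $p$, and {\bf diam} gives the inclusion. The area of $g_p(\D_{1/2})$ is uniformly bounded by the Cauchy estimates. The last assertion follows from (\ref{eq:schwarz}), since $f^{-1}(Z)\subset Z$.
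\end{proof}

Together with Lemma \ref{lem:easy}, this shows that \emph{tameness is equivalent to the bounded area condition.}

\section{From diameter bounds to expansion}

Theorem \ref{thm:criterion} follows from Lemma \ref{lem:easy} and the two propositions of this section. We keep the notation $r$, $g_p$, $r(\eta)$. Recall the Koebe estimates: if $\sigma:\D\to\C$ is univalent and $\sigma(0)=0$, then
\begin{equation}\label{eq:koebe}
\sigma(\D)\supset\D_{|\sigma'(0)|/4},\qquad|\sigma(\zeta)|\le|\sigma'(0)|\,\frac{|\zeta|}{(1-|\zeta|)^2}.
\end{equation}

\subsection{Shrinking maps}

\begin{prop}\label{prop:shrinking}
A tame and shrinking map is quasi-expanding.
\end{prop}

\begin{proof}
We may assume that the shrinking condition holds for our radius $r$. For $0<\eta<1$ choose $L(\eta)\in\mathbb N$ such that
$$
\diam f^{-L(\eta)}W_r(q)<r(\eta)\qquad\text{for all saddles } q.
$$

\smallskip
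\emph{Step 1.} Let $\eta_0=r/2M$ and $n_0=L(\eta_0)$. We claim that $f^{n_0}W_r(p)\not\subset Z$ for every $p$. Otherwise (\ref{eq:schwarz}) shows that the connected set $f^{n_0}g_p(\D_{\eta_0})$ lies in $B(f^{n_0}p,r)$, hence in $W_r(f^{n_0}p)$. Then
$$
W_{r(\eta_0)}(p)\subset g_p(\D_{\eta_0})\subset f^{-n_0}W_r(f^{n_0}p).
$$
The set on the left has diameter at least $r(\eta_0)$, and the one on the right has smaller diameter. This proves the claim.

\smallskip
\emph{Step 2.} Fix a saddle $p$, and consider the univalent functions
$$
\sigma_n=\psi_p^{-1}\circ f^n\circ g_{f^{-n}p}:\D\to\C,\qquad\sigma_n(0)=0.
$$
We have $G^+\circ\psi_p\le d^n$ on $\sigma_n(\D)$. By Step 1, $\sigma_{n_0}(\D)$ contains a point where $G^+\circ\psi_p>1$. As $m_p(1)=1$, this point has modulus greater than $1$.

Given $\eta$, let $L=L(\eta)$ and $q=f^{-n_0}p$. The connected set $f^{-L}W_r(q)$ is contained in $W_{r(\eta)}(f^{-L}q)$, and so in $g_{f^{-L}q}(\D_\eta)$. In other words,
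$$
\sigma_{n_0}(\D)\subset\sigma_{n_0+L}(\D_\eta).
$$
By (\ref{eq:koebe}) we get $|\sigma_{n_0+L}'(0)|>(1-\eta)^2/\eta$, and then
$$
m_p\Big(\frac{(1-\eta)^2}{4\eta}\Big)\le d^{\,n_0+L(\eta)}.
$$
The right hand side does not depend on $p$, and $\eta$ is arbitrary. By (\ref{eq:green}) the family $\{\psi_p\}$ is locally uniformly bounded.
\end{proof}

\subsection{Non-conservative maps}

The next argument builds on \cite[Corollary 2.5 and Proposition 2.7]{BS8}. If expansion fails we find a disk through a point of $J^*$ on which the dynamics behaves like a rotation. Such a disk must be transversally attracting or repelling.

\begin{prop}\label{prop:noncons}
A tame map with $|\Jac f|\ne1$ is quasi-expanding.
\end{prop}

\begin{proof}
Let $\mathcal F$ be the closure of the family of maps $\zeta\mapsto\psi_p(e^{i\theta}\zeta)$, restricted to $\D$. These maps take values in $Z$, so $\mathcal F$ is compact.

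\smallskip
\emph{Step 1: $\mathcal F$ contains no constant map.} Let $\sigma=\psi_p^{-1}\circ g_p$. Since $G^+<1$ on $W_r(p)$, the domain $\sigma(\D)$ omits a point of the unit circle. By (\ref{eq:koebe}) we have $|\sigma'(0)|\le4$ and $\sigma(\D_{1/10})\subset\D_{1/2}$. Therefore $\psi_p(\D_{1/2})\supset W_{r(1/10)}(p)$, whose diameter is bounded below independently of $p$.

\smallskip
\emph{Step 2: a neutral disk.} Suppose that $f$ is not quasi-expanding, so that $\inf|\lambda_p|=1$. By (\ref{eq:lambda}), the function $m_{fp}$ takes the values $1$, $d$, $d^2$ at the points $1$, $|\lambda_p|$, $|\lambda_p\lambda_{f^{-1}p}|$. Convexity in $\log t$ gives
$$
\log|\lambda_{f^{-1}p}|\le d\,\log|\lambda_p|.
$$
Taking $q_n=f^{-n}p$ with $|\lambda_p|$ close enough to $1$, we find saddles $q_n$ such that $|\lambda_{f^jq_n}|\le1+1/n$ for $|j|\le n$. By (\ref{eq:lambda}), any limit on $\D$ of the maps $\psi_{q_n}$ belongs to
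$$
\mathcal Y=\{\psi\in\mathcal F:\ f^j\circ\psi\in\mathcal F\text{ for all } j\in\Z\}.
$$
Thus $\mathcal Y$ is non-empty and compact. The order of vanishing of $\psi-\psi(0)$ at $0$ is finite by Step 1, and it is upper semi-continuous, so it attains a maximum $k$ on $\mathcal Y$. The elements of order $k$ form a compact set, invariant under composition with $f^{\pm1}$. On this set the $k$-th Taylor coefficient $a(\psi)\in\C^2$ is bounded away from zero, and $Df^j\,a(\psi)=a(f^j\circ\psi)$.

Fix such a $\psi$, and let $x=\psi(0)\in J^*$. By Lemma \ref{lem:smooth} there is an embedding $\gamma:\D\to\psi(\D)$ with $\gamma(0)=x$ and $\gamma'(0)$ parallel to $a(\psi)$. The disks $\gamma_j=f^j\circ\gamma$, $j\in\Z$, all lie in $Z$, and $\inf_j\|\gamma_j'(0)\|>0$.

\smallskip
\emph{Step 3: contradiction.} Assume first that $|\Jac f|<b<1$. Choose uniformly bounded vectors $\nu_j$ with $\det(\gamma_j'(0),\nu_j)=1$, and set
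$$
\Theta_j(t,w)=\gamma_j(t)+w\nu_j.
$$
These maps are uniformly bounded on $\D^2$ and have Jacobian $1$ at the origin, so they are charts of uniform size. The maps $F_j=\Theta_{j+1}^{-1}\circ f\circ\Theta_j$ are defined and uniformly bounded on a fixed small bidisk. They fix the axis $\{w=0\}$ pointwise and have Jacobian $\Jac f$ at the origin. Hence, uniformly in $j$,
$$
F_j(t,w)=\Big(t+O(w),\ w\big(\Jac f+O(|t|+|w|)\big)\Big).
$$
As long as an orbit $(t_j,w_j)$ stays in a suitable smaller bidisk, it satisfies $|w_{j+1}|\le b|w_j|$ and $|t_{j+1}-t_j|\le C|w_j|$. Orbits that start close enough to the origin therefore never leave this bidisk. Thus $x$ is an interior point of $K^+$, which contradicts $x\in J^*$.

If $|\Jac f|>1$, the same argument applied to $f^{-1}$ and the disks $\gamma_{-j}$ shows that $x$ is an interior point of $K^-$, again a contradiction.
\end{proof}

\begin{remark}
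We do not know whether Proposition \ref{prop:noncons} holds when $|\Jac f|=1$. It is not used in the proof of Theorem \ref{thm:main}.
\end{remark}

\section{Topological conjugacies}

All our conditions refer to saddles, so we first check that a conjugacy preserves them.

\begin{lemma}\label{lem:saddle}
Let $g$ be a germ of biholomorphism of $(\C^2,0)$ that is topologically conjugate to a holomorphic germ with a saddle fixed point. Then $0$ is a saddle of $g$.
\end{lemma}

\begin{proof}
The origin is neither a sink nor a source, so it suffices to exclude an eigenvalue $\alpha$ of $Dg(0)$ with $|\alpha|=1$. Let $B$ be a small closed ball around $0$ that contains no bi-infinite orbit of $g$ other than the fixed point. By compactness there is $\epsilon>0$ such that, for complex $t$ with $|t-1|<\epsilon$, no bi-infinite orbit of the map $t\cdot g$ contained in $B$ meets $\partial B$.

Given $n\ge1$, consider the holomorphic map
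$$
(z_j)_{j\in\Z/n}\ \longmapsto\ \big(z_{j+1}-t\,g(z_j)\big)_{j\in\Z/n}
$$
on $B^n$. It has no zeros on the boundary. Hence it has finitely many zeros, and their total multiplicity is its Brouwer degree, which does not depend on $t$. The multiplicity at the origin equals the fixed point index of $(t\cdot g)^n$ at $0$.

For $t=1$ the origin is the only zero. The index is a topological invariant and equals $1$ at a holomorphic saddle. So the total multiplicity is $1$, and the origin is a simple zero for every $t$. This means that $(t\alpha)^n\neq1$ for all $n\ge1$ and all $|t-1|<\epsilon$, which is impossible if $|\alpha|=1$.
\end{proof}

\begin{prop}\label{prop:transport}
Let $f_0$ and $f_1$ be conjugate near $J^*$, and suppose that $f_0$ is tame. Then $f_1$ is tame. If moreover $f_0$ is shrinking, or unfolded, then so is $f_1$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:saddle}, applied in both directions, the conjugacy $\varphi$ induces a bijection between the saddles of $f_0$ and those of $f_1$. Let $X\subset N_0$ be a compact neighborhood of $J^*(f_0)$. Both $\varphi|_X$ and its inverse are uniformly continuous. Choose $r$ so small that the assumed conditions hold for $f_0$ with radius $2r$, and that
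$$
f_0^{-n}W_{2r}(p)\subset X\qquad\text{for all } n\ge0\text{ and all saddles } p.
$$
This is possible by Corollary \ref{cor:diam}. On $W_{2r}(p)$ we then have $f_1^{-n}\circ\varphi=\varphi\circ f_0^{-n}$ for all $n\ge0$.

Let $q=\varphi(p)$. If $E\subset W_{2r}(p)$ is compact, the sets $f_1^{-n}\varphi(E)$ converge uniformly to the cycle of $q$. For large $n$ they lie in the local unstable manifold of that cycle, which is embedded. Hence $\varphi$ maps $W_{2r}(p)$ continuously into $W^u(q)$, for the intrinsic topologies. Being injective, this map is open, by invariance of domain.

It follows that $\varphi(W_r(p))$ is an open, relatively compact subset of $W^u(q)$ whose boundary lies in $\varphi(X\cap\partial B(p,r))$. By uniform continuity of $\varphi^{-1}$ there is $r_1>0$, independent of $p$, such that this boundary avoids $B(q,r_1)$. By connectedness,
\begin{equation}\label{eq:inclusion}
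W_{r_1}(q)\subset\varphi(W_r(p)).
\end{equation}
This proves (T1) for $f_1$.

A path-connected subset of $W^u(p)$ that meets $W_r(p)$ and has diameter less than $r$ is contained in $W_{2r}(p)$. Its image under $\varphi$ is therefore a path-connected subset of $W^u(q)$. So (T2) for $f_1$ follows from (\ref{eq:inclusion}) and uniform continuity of $\varphi$. The same observation, together with uniform continuity of $\varphi^{-1}$, shows that $f_1$ is unfolded if $f_0$ is. Finally $f_1^{-n}W_{r_1}(q)\subset\varphi(f_0^{-n}W_r(p))$, so $f_1$ is shrinking if $f_0$ is.
\end{proof}

\begin{proof}[Proof of the first two items of Theorem \ref{thm:main}]
If $f_0$ is quasi-expanding, it is tame and shrinking by Lemma \ref{lem:easy}. So is $f_1$ by Proposition \ref{prop:transport}, and $f_1$ is quasi-expanding by Proposition \ref{prop:shrinking}. The bounded area condition is equivalent to tameness, so it is preserved as well. Since $\varphi$ also conjugates $f_0^{-1}$ to $f_1^{-1}$, the same holds in the stable direction.
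\end{proof}

\section{Consequences}

\subsection{Dominated splitting}

A \emph{dominated splitting} over $J^*$ is a continuous invariant splitting $E\oplus F$ of the tangent bundle into complex lines, such that the ratio $\|Df^n|_E\|/\|Df^n|_F\|$ tends to zero uniformly on $J^*$. The product of these two norms is comparable to $|\Jac f|^n$. Hence $F$ is uniformly expanded if $|\Jac f|\ge1$, and $E$ is uniformly contracted if $|\Jac f|\le1$.

\begin{prop}\label{prop:dominated}
A H\'enon map has a dominated splitting $E\oplus F$ over $J^*$ with $F$ uniformly expanded if and only if it is tame, shrinking and unfolded.
\end{prop}

\begin{proof}
Suppose that such a splitting exists. The local strong unstable manifolds through the points of $J^*$ are graphs of bounded slope over disks of a fixed radius in $F$, and they are uniformly contracted by backward iteration. At a saddle this manifold is the local unstable manifold. The three conditions follow.

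Conversely, assume the three conditions. Then $f$ is quasi-expanding by Proposition \ref{prop:shrinking}. We claim that $\psi'(0)\neq0$ for every $\psi=\lim\psi_{p_j}\in\Psi$. If not, Lemma \ref{lem:smooth} provides points $\zeta\ne\zeta'$, arbitrarily close to $0$, with $\psi(\zeta)=\psi(\zeta')$. The points $\psi_{p_j}(\zeta)$ and $\psi_{p_j}(\zeta')$ lie in $W_r(p_j)$, and their distance tends to zero. Since $f$ is unfolded, they are joined by paths in $W^u(p_j)$ whose diameters tend to zero. The preimages of these paths under $\psi_{p_j}$ cross every circle centered at $\zeta$ of radius less than $|\zeta-\zeta'|$. In the limit, $\psi$ takes the value $\psi(\zeta)$ on each of these circles. Thus $\psi$ is constant, a contradiction.

By compactness, $\|\psi'(0)\|$ is bounded above and away from zero on $\Psi$. By Theorem \ref{thm:BS} the line $F_x=\C\,\psi'(0)$ depends only on $x=\psi(0)$, and so defines a continuous line field on $J^*$. On the saddles it is invariant and satisfies $\|Df^n|_F\|\ge c\,\kappa^n$, by (\ref{eq:lambda}). By continuity this holds on all of $J^*$.

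Let $\nu$ be an ergodic invariant measure on $J^*$. Its Lyapunov exponent along $F$ is at least $\log\kappa$. Its exponent on the quotient bundle $\C^2/F$ is at most $0$. Indeed, an ergodic measure with only positive exponents is carried by a repelling cycle \cite{K}, and such a cycle lies in the interior of $K^-$. So the continuous function $\log\|Df|_{\C^2/F}\|-\log\|Df|_F\|$ has integral at most $-\log\kappa$ for every invariant probability measure on $J^*$. Its Birkhoff sums therefore tend to $-\infty$ uniformly. It follows that some iterate of $Df$ strictly contracts a thin cone field around $F$, and the cone criterion gives the dominated splitting.
\end{proof}

\begin{proof}[Proof of the third item of Theorem \ref{thm:main}]
After replacing both maps by their inverses if necessary, we may assume that the bundle $F$ of $f_0$ is uniformly expanded. Now apply Propositions \ref{prop:dominated} and \ref{prop:transport}.
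\end{proof}

\begin{remark}
If $f_0$ is hyperbolic, this argument applies to both $f_0$ and $f_0^{-1}$. Then $J^*(f_1)$ carries a uniformly expanded and a uniformly contracted line field, so $f_1$ is hyperbolic by Theorem \ref{thm:Duj}. This special case is the statement conjectured in \cite{BD}. In contrast, a quasi-hyperbolic map that is not hyperbolic is not even expansive \cite[\S8]{BS8}.
\end{remark}

\subsection{Topological laminations}

We need to know that the plaques of a topological lamination of $J^-$ are contained in unstable manifolds. This follows from the Denjoy--Carleman--Ahlfors Theorem, which states that an entire function of finite order has only finitely many finite asymptotic values \cite[Chapter XI]{N}.

\begin{lemma}\label{lem:plaque}
Let $\chi:\D\times T\to O$ be a homeomorphism onto an open subset of $J^-$, with $T$ totally disconnected. Let $p=\chi(a,t)$ be a saddle, and let $U$ be the component of $\psi_p^{-1}(O)$ containing $0$. Then $\psi_p$ maps $U$ homeomorphically onto the plaque $P=\chi(\D\times\{t\})$.
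\end{lemma}

\begin{proof}
Since $T$ is totally disconnected, $\psi_p(U)\subset P$. By invariance of domain, $\psi_p$ is a homeomorphism from $U$ onto an open subset $\Omega$ of $P$. Let $A$ be the boundary of $\Omega$ in $P$. We have to show that $A$ is empty.

If $\zeta_j\in U$ and $\psi_p(\zeta_j)\to z\in A$, then $\zeta_j\to\infty$. Indeed, a finite limit point would lie in $\overline U\cap\psi_p^{-1}(O)=U$, and we would get $z\in\Omega$. Hence every point of $A$ that is accessible from $\Omega$ is an asymptotic value of $\psi_p$.

Since $p$ is periodic, (\ref{eq:lambda}) shows that $m_p$ grows at most polynomially. By (\ref{eq:green}) both coordinates of $\psi_p$ have finite order. Thus $A$ has only finitely many accessible points. These are dense in $A$, so $A$ is finite. As $P\setminus A$ is connected, $\Omega=P\setminus A$.

Suppose that $z\in A$, and take a small punctured disk around $z$ in $P$. Its preimage in $U$ is an unbounded domain whose boundary lies on a Jordan curve, so it contains the exterior of that curve. Then $\psi_p$ is bounded near infinity, which contradicts Liouville's Theorem.
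\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lamination}]
Since $J^-$ is locally compact, so are the transversals $T$. We can therefore cover $J^*$ by finitely many sets $\chi_i(\D_{1/2}\times T_i')$, where $\chi_i$ is a chart as in Lemma \ref{lem:plaque} and $T_i'$ is open and relatively compact in $T_i$. Choose $r>0$ such that for each saddle $p$ the set $J^-\cap B(p,r)$ lies in one of these sets. Then
$$
W_r(p)\subset\chi_i\big(\overline{\D}_{1/2}\times\{t\}\big)
$$
for some $i$ and some $t\in T_i'$. By Lemma \ref{lem:plaque} the set on the right is a compact topological disk in $W^u(p)$, which gives (T1). The restriction of $\chi_i$ to $\overline{\D}_{1/2}\times\overline{T_i'}$ and its inverse are uniformly continuous. This gives (T2), and shows that $f$ is unfolded.

By Proposition \ref{prop:noncons} the map $f$ is quasi-expanding, hence shrinking. By Proposition \ref{prop:dominated} it has a dominated splitting over $J^*$ with $F$ uniformly expanded. Since $|\Jac f|<1$, the bundle $E$ is uniformly contracted. Thus $J^*$ is a hyperbolic set, and Theorem \ref{thm:Duj} applies.

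For the converse, let $f$ be hyperbolic and substantially dissipative. By the local product structure \cite{BS1}, a neighborhood of $x\in J$ in $J^-$ is homeomorphic to $\D\times(W^s_{\rm loc}(x)\cap J)$. It remains to show that the second factor is totally disconnected.

Let $\Delta$ be a large closed bidisk containing $J$. As explained in \cite[\S3.1 and \S5.1]{LP}, Wiman's Theorem implies that for $y\in J$ the component of $W^s(y)\cap\Delta$ through $y$ is bounded in the linearizing coordinate of $W^s(y)$. It is then surrounded by a loop that avoids $\Delta$. Such a loop persists when $y$ varies, so by compactness of $J$ the bound is uniform. Now let $\Gamma\subset W^s_{\rm loc}(x)\cap J$ be connected. All backward images of $\Gamma$ lie in such components, while $f^{-1}$ uniformly expands the linearizing coordinates. Hence $\Gamma$ is a point.
\end{proof}

\begin{corollary}
Let $f_0$ be hyperbolic and substantially dissipative, and let $|\Jac f_1|<1$. If there is a homeomorphism $J^-(f_0)\to J^-(f_1)$ that maps $J^*(f_0)$ onto $J^*(f_1)$, then $f_1$ is hyperbolic.
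\end{corollary}

\begin{proof}
Apply the converse part of Theorem \ref{thm:lamination} to $f_0$, and the direct part to $f_1$.
\end{proof}

\end{document}
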